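\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ini}{in}

\title{Bi-Lipschitz Invariance of the Weights of Real Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B05, 32S15, 58K20}

\begin{document}

\begin{abstract}
We show that the weights of a real weighted homogeneous polynomial of three
variables with an isolated singularity are determined by its bi-Lipschitz
contact class. In $n$ variables the same holds whenever the multiplicity is at
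least $n$, or the sum of the weights is less than $1$. It also holds among germs
of multiplicity at least $3$ with at most two distinct weights. The singularity
need only be isolated over the reals, terms of higher weight are allowed, and the
homeomorphism need not be subanalytic.
\end{abstract}

\maketitle

This paper deals with the following problem: does the metric type of a real
weighted homogeneous singularity determine its weights?

Call two analytic function germs $f,g:(\R^n,0)\to(\R,0)$ \emph{bi-Lipschitz
contact equivalent} if there are a bi-Lipschitz homeomorphism
$\varphi:(\R^n,0)\to(\R^n,0)$ and a constant $C$ such that
\begin{equation}\label{equiv}
C^{-1}|g|\le |f\circ\varphi|\le C|g|
\end{equation}
near the origin. We impose no condition on signs. In particular this covers
bi-Lipschitz right equivalence, $g=f\circ\varphi$, and $C^1$ equivalence.
A germ $f$ is \emph{semi-weighted homogeneous} of weights $w=(w_1,\dots,w_n)$
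if, in some analytic coordinates, $f=F+(\text{terms of weighted degree}>1)$,
where $F$ is a weighted homogeneous polynomial of degree $1$ without critical
points in $\R^n\setminus\{0\}$.

For complex isolated singularities of three variables the weights are
topological invariants, by a theorem of Saeki \cite{saeki}. Over the reals
topology gives very little, since $x^3+h(y,z)$ is topologically equivalent to a
coordinate function whatever $h$ is. In two variables, Koike and Parusi\'nski
\cite{KP} proved the bi-Lipschitz invariance of the Newton polygons relative to
real arcs, from which the weights can be read. In any dimension, the
multiplicity \cite{RT}, the corank \cite{NRT}, the {\L}ojasiewicz exponent and
the log canonical threshold \cite{BF} are known bi-Lipschitz invariants. They do
not determine the weights even in three variables, see example \ref{pair}.
For the metric geometry of zero sets see \cite{BiF} for real weighted homogeneous
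surfaces, and the recent preprint \cite{BP} for complex Brieskorn--Pham
hypersurfaces. To our knowledge the problem for real function germs has been
open in every dimension $n\ge3$.

\smallskip
Our results are as follows. Let $f,g$ be singular semi-weighted homogeneous
germs on $(\R^n,0)$ that are bi-Lipschitz contact equivalent. Then their weights
coincide in each of the following cases:
\begin{enumerate}
\item[(a)] $n\le3$ (theorem \ref{three});
\item[(b)] the multiplicity of $f$ is at least $n$ (theorem \ref{three});
\item[(c)] the weights of $f$ different from $\frac12$ have sum less than $1$
(theorem \ref{small});
\item[(d)] the multiplicity is at least $3$ and each of $f,g$ has at most two
distinct weights (theorem \ref{two}).
\end{enumerate}
In (a), (b) and (c) nothing is assumed about the weights of $g$. Thus the problem
is solved completely in three variables, and in each higher dimension it is
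solved for all but finitely many multiplicities.

The idea behind (c) is to recognise the box $\{|x_i|\le\eps^{w_i}\}$ inside the
sublevel set $\{|f|\le\eps\}$. We do not show that $\varphi$ respects these
boxes. We show in section \ref{volumes} that a fixed dilate of the box carries
most of the volume of the sublevel set. So $\varphi$ sends a definite proportion
of one box into the other, and in section \ref{entropy} we recover the sides of
a box from the covering numbers of any such part of it. Both tools are
classical: see \cite{varchenko} for the asymptotics of integrals in terms of
Newton polyhedra, and \cite{YC} for metric entropy in real geometry.
When the sum of the weights reaches $1$ the volume need no longer be concentrated.
Section \ref{twoweights} uses a different argument, based on tangent maps and
Sard's theorem. The two methods together give (a) and (b) in section \ref{3V}.

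We do not solve the problem in all dimensions. The first case left open is that
of multiplicity $3$ in four variables.

\begin{ques}
Are the weights of semi-weighted homogeneous germs on $(\R^n,0)$ invariant under
bi-Lipschitz contact equivalence for every $n$ and every multiplicity?
\end{ques}

\noindent\emph{Convention:} All germs are singular at the origin, and
$\frac12\ge w_1\ge\dots\ge w_n>0$. The usual normalisation $w_i\le\frac12$ is
automatic in multiplicity at least $3$, by \eqref{bound} below. In multiplicity
$2$ it is needed for the weights to be well defined, as $xy$ shows.
The data attached to $g$ carry a prime. We write $A\lesssim B$ if $A\le CB$ with
$C$ independent of the points and small parameters involved, and $A\asymp B$ if
$A\lesssim B\lesssim A$. The Euclidean ball of centre $p$ and radius $r$ is
$D(p,r)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
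\section{Weights and bi-Lipschitz maps}\label{prelim}

\subsection{Weighted dilations}
Let $f$ be semi-weighted homogeneous, with weights $w$, principal part $F$ and
multiplicity $m$. Put
$$
\delta_t(x)=(t^{w_1}x_1,\dots,t^{w_n}x_n),\qquad B_t=\delta_t([-1,1]^n),\qquad
f_t=t^{-1}f\circ\delta_t .
$$
A convergent power series is a finite combination, with analytic coefficients,
of monomials that occur in it. Applying this to $f-F$, we see that
\begin{equation}\label{limit}
f_t\to f_0:=F\quad\text{as }t\to0,\ \text{in the $C^2$ topology on compact sets.}
\end{equation}
Consequently the critical point of $f$ is isolated, and
\begin{equation}\label{onbox}
|f|\lesssim t,\qquad |\partial_if|\lesssim t^{1-w_i}\le t^{1/2}
\qquad\text{on }B_t .
\end{equation}
Since $\nabla F$ does not vanish at the $i$th basis vector, $F$ contains a
monomial $x_i^kx_j$, and necessarily $k\ge m-1$. Hence
\begin{equation}\label{bound}
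(m-1)w_i+w_n\le1\qquad\text{for all }i .
\end{equation}
Let $q$ be the number of weights equal to $\frac12$, and set
$$
\sigma=\sum_{i>q}w_i,\qquad\text{so that}\quad \vol B_t=2^n\,t^{q/2+\sigma}.
$$

\begin{lem}\label{split}
The Hessian of $f$ at $0$ has rank $q$. After a weighted homogeneous change of
coordinates, $F=Q(x_1,\dots,x_q)+H(y)$, where $y=(x_{q+1},\dots,x_n)$, $Q$ is a
nondegenerate quadratic form and $\nabla H(y)\ne0$ for $y\ne0$.
\end{lem}

\begin{proof}
Write $F=Q+\sum_{i\le q}x_ia_i(y)+H_0(y)$. Each $a_i$ has weighted degree
$\frac12$ in variables of smaller weight, so it has no linear term. A nonzero
vector $v$ in the kernel of $Q$ would therefore give a critical point $(v,0)$ of
$F$. Thus $Q$ is nondegenerate and we may complete the square. The assertion on
$H$ holds because $(0,y)$ is not critical for $F$. Finally, a quadratic monomial
of weighted degree at least $1$ involves only $x_1,\dots,x_q$ and has weighted
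degree exactly $1$. So $Q$ is the quadratic part of $f$.
\end{proof}

\subsection{Estimates of derivatives}
Fix $N\ge1$. By Taylor's formula and the equivalence of norms on polynomials of
degree less than $N$, we have for small $p$ and $r$
\begin{equation}\label{taylor}
r^{|\gamma|}\,|\partial^\gamma f(p)|\lesssim\sup_{D(p,r)}|f|+r^N,
\qquad|\gamma|<N .
\end{equation}

\begin{lem}\label{N}
Put $N_f=|f|+|\nabla f|^2$. If \eqref{equiv} holds, then
$N_f\circ\varphi\asymp N_g$.
\end{lem}

\begin{proof}
Let $r>0$ be small, with $N_g(p)\le r^2$. By Taylor's formula $|g|\lesssim r^2$ on
$D(p,r)$. The image of this ball contains $D(\varphi(p),cr)$ for a fixed $c>0$,
and $|f|\lesssim r^2$ there. By \eqref{taylor} with $N=2$ we get
$N_f(\varphi(p))\lesssim r^2$. The opposite inequality follows by symmetry.
\end{proof}

\subsection{Tangent maps}\label{tangent}
We use the standard rescaling argument, cf.\ \cite{sampaio}. Assume \eqref{equiv}.
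By the Arzel\`a--Ascoli theorem there is a sequence $r\to0$ along which
$\varphi(rx)/r$ and $\varphi^{-1}(rx)/r$ converge locally uniformly. The limits are
a bi-Lipschitz homeomorphism $\psi$ of $\R^n$ and its inverse.

The order of an analytic function $h$ at $p$ is the largest $k$ such that
$|h(x)|\lesssim|x-p|^k$ near $p$. So $f$ and $g$ have the same multiplicity $m$.
Let $\ini f$ and $\ini g$ be their homogeneous parts of degree $m$. Passing to the
limit in \eqref{equiv} gives $|(\ini f)\circ\psi|\asymp|\ini g|$. Therefore
\begin{equation}\label{orders}
\operatorname{ord}_{\psi(p)}\ini f=\operatorname{ord}_p\ini g
\qquad\text{for all }p\in\R^n .
\end{equation}
Let $S(f)$ be the critical set of $\ini f$. By Euler's identity it is the set of
points of order at least $2$, so $\psi(S(g))=S(f)$. If $m=2$ then $S(f)$ is the
kernel of the Hessian, and if $m\ge3$ the Hessian vanishes. In both cases lemma
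\ref{split} shows that $q=q'$ for semi-weighted homogeneous $f$ and $g$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Volumes of sublevel sets}\label{volumes}

We work in the coordinates of lemma \ref{split}. Fix a small $t_0>0$ and let
$$
Z_f(\eps)=\{x\in B_{t_0};\ N_f(x)\le\eps\}.
$$
These sets shrink to the origin as $\eps\to0$. The gradient term in $N_f$ serves to
remove the influence of the quadratic part.

\begin{prop}\label{concentration}
For small $\eps>0$,
\begin{equation}\label{total}
\eps^{q/2+\sigma}\lesssim\vol Z_f(\eps)\lesssim
\eps^{q/2+\min(\sigma,1)}\log(1/\eps).
\end{equation}
If $\sigma<1$ then, uniformly in $R\ge1$,
\begin{equation}\label{tail}
\vol\bigl(Z_f(\eps)\setminus B_{R\eps}\bigr)\lesssim
R^{\sigma-1}\eps^{q/2+\sigma}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{onbox}, $Z_f(\eps)$ contains $B_{c\eps}$ for a fixed $c>0$. This gives the
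lower bound.

Let $A$ be the closure of $B_1\setminus B_{1/2}$ and consider the maps
$$
G_t=(\partial_1f_t,\dots,\partial_qf_t,\,f_t),\qquad 0\le t\le t_0,
$$
with values in $\R^{q+1}$. At a zero of $G_0$ in $A$ we have
$x_1=\dots=x_q=0$ and $y\neq0$. There the differentials of the first $q$ components
span $\langle dx_1,\dots,dx_q\rangle$, and $dF=dH\ne0$. So $G_0$ is a submersion at
each such point.

Cover the compact set $A\cap G_0^{-1}(0)$ by finitely many small balls, on each of
which $G_0$ is completed by $n-q-1$ linear forms to a coordinate system.
By \eqref{limit}, if the balls and $t_0$ are small enough, the same forms complete
$G_t$ to a coordinate system for all $t\le t_0$, with Jacobian bounded away from zero.
On the rest of $A$, $|G_t|$ is bounded away from zero. It follows that, uniformly
for $t\le t_0$ and $0<\eta\le1$,
\begin{equation}\label{slab}
\vol\{\xi\in A;\ |f_t(\xi)|\le\eta,\ |\partial_if_t(\xi)|\le\eta^{1/2}
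\text{ for }i\le q\}\lesssim\eta^{q/2+1}.
\end{equation}
Indeed, for small $\eta$ this set lies in the union of the balls, and for $\eta$
bounded away from zero the estimate is trivial. The argument includes the case
where $G_0$ has no zero in $A$.

Let $\eps\le t\le t_0$. For $i\le q$ we have
$\partial_if_t=t^{-1/2}(\partial_if)\circ\delta_t$. So if $\xi\in A$ and
$\delta_t(\xi)\in Z_f(\eps)$, then $\xi$ belongs to the set in \eqref{slab} with
$\eta=\eps/t$. Hence
\begin{equation}\label{shell}
\vol\bigl(Z_f(\eps)\cap\delta_t(A)\bigr)\lesssim
t^{q/2+\sigma}(\eps/t)^{q/2+1}=\eps^{q/2+1}\,t^{\sigma-1}.
\end{equation}
The sets $\delta_t(A)$ with $t=2^{-k}t_0>R\eps$, $k\ge0$, cover
$B_{t_0}\setminus B_{R\eps}$. If $\sigma<1$, summing the geometric series
\eqref{shell} gives \eqref{tail}. For arbitrary $\sigma$ take $R=1$. There are
$O(\log(1/\eps))$ terms, each of which is $O(\eps^{q/2+\min(\sigma,1)})$, and so is
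$\vol B_\eps$. This proves \eqref{total}.
\end{proof}

\begin{example}
The estimate \eqref{tail} has no analogue for $f=x_1^3+x_2^3+x_3^3+x_4^3$, where
$\sigma=\frac43$. At distance comparable to $\eps^{1/4}$ from the origin, $Z_f(\eps)$
contains a layer of thickness comparable to $\eps^{1/2}$ around $f^{-1}(0)$. Its
volume is of order $\eps^{5/4}$, while that of the box is of order $\eps^{4/3}$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weights of sum less than one are invariants}\label{entropy}

For a bounded set $E\subset\R^n$ let $\nu(E,r)$ be the least number of sets of
diameter at most $r$ that cover $E$. Replacing $E$ by a bi-Lipschitz image in $\R^n$
changes $\nu(E,r)$ by a bounded factor. To a system of weights we attach the function
$$
\Lambda_w(s)=\sum_{i=1}^n\max(0,\,s-w_i),\qquad s>0 .
$$
It determines $w$, because the jump of its slope at $s$ is the number of weights
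equal to $s$.

\begin{lem}\label{cover}
Fix $s,c>0$. If $E\subset B_\eps$ is measurable and $\vol E\ge c\vol B_\eps$, then
$\nu(E,\eps^s)\asymp\eps^{-\Lambda_w(s)}$.
\end{lem}

\begin{proof}
Put $r=\eps^s$. A cubical grid shows that
$$
\nu(B_\eps,r)\lesssim\prod_i\max(1,\eps^{w_i}/r)=\eps^{-\Lambda_w(s)}.
$$
A set of diameter at most $r$ meets $B_\eps$ inside a box of volume
$\lesssim\prod_i\min(r,\eps^{w_i})$. Dividing $\vol E\gtrsim\prod_i\eps^{w_i}$ by this
quantity gives the lower bound.
\end{proof}

\begin{thm}\label{small}
Let $f,g:(\R^n,0)\to(\R,0)$ be bi-Lipschitz contact equivalent semi-weighted
homogeneous germs, of weights $w$ and $w'$. If $\sum_{w_i<1/2}w_i<1$, then $w=w'$.
\end{thm}

\begin{proof}
Put both germs in the form of lemma \ref{split}. We know that $q=q'$. By lemma
\ref{N} there is $C\ge1$ such that, for small $\eps$,
$$
Z_f(\eps/C)\subset\varphi(Z_g(\eps))\subset Z_f(C\eps).
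$$
The map $\varphi$ changes volumes by a bounded factor. Comparing the exponents in
\eqref{total} for $f$ and for $g$, we obtain
$$
\sigma'\ge\min(\sigma,1),\qquad\sigma\ge\min(\sigma',1).
$$
Since $\sigma<1$, this forces $\sigma'=\sigma$. The hypotheses are now symmetric in
$f$ and $g$.

By \eqref{onbox} and lemma \ref{N}, after enlarging $C$, we have
$\varphi(B'_\eps)\subset Z_f(C\eps)$. Moreover
$\vol\varphi(B'_\eps)\gtrsim\eps^{q/2+\sigma}$. By \eqref{tail} we may choose $R$,
independent of $\eps$, so large that at least half of the volume of
$\varphi(B'_\eps)$ lies in $B_{R\eps}$. Put
$$
E_\eps=B'_\eps\cap\varphi^{-1}(B_{R\eps}).
$$
The four sets $E_\eps$, $\varphi(E_\eps)$, $B'_\eps$, $B_{R\eps}$ all have volume
comparable to $\eps^{q/2+\sigma}$. So lemma \ref{cover} applies both to
$E_\eps\subset B'_\eps$ and to $\varphi(E_\eps)\subset B_{R\eps}$. For each fixed $s>0$
it gives
$$
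\eps^{-\Lambda_{w'}(s)}\asymp\nu(E_\eps,\eps^s)\asymp
\nu(\varphi(E_\eps),\eps^s)\asymp\eps^{-\Lambda_w(s)} .
$$
Thus $\Lambda_w=\Lambda_{w'}$, and $w=w'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Germs with two distinct weights}\label{twoweights}

In this section there is no restriction on the sum of the weights.

\begin{thm}\label{two}
Let $f,g:(\R^n,0)\to(\R,0)$ be bi-Lipschitz contact equivalent semi-weighted
homogeneous germs of multiplicity $m\ge3$. If each of the systems $w$, $w'$ takes at
most two distinct values, then $w=w'$.
\end{thm}

\subsection{The two types}
Write the coordinates as $(x,z)\in\R^a\times\R^b$, $a\ge1$, where the $x_i$ have
weight $u$ and the $z_j$ have weight $v<u$. If $b=0$ then $u=1/m$ and $S(f)=\{0\}$.
Suppose $b\ge1$, and put
$$
\theta=u/v>1,\qquad P(x)=F(x,0),\qquad P_j(x)=\partial_{z_j}F(x,0).
$$
Then $\nabla F(x,0)=(\nabla P(x),P_1(x),\dots,P_b(x))$ is nonzero for $x\ne0$.
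If $P\not\equiv0$ then $1/u$ is an integer. If some $P_j\not\equiv0$ then $(1-v)/u$ is
an integer. These two numbers differ by $v/u\in(0,1)$, so exactly one of the following
cases occurs.
\begin{enumerate}
\item[(I)] $d:=1/u$ is an integer and $\nabla P(x)\neq0$ for $x\ne0$. We set $e=0$
and $T(x,z)=P(x)$.
\item[(II)] $d:=(1-v)/u$ is an integer and the $P_j$ have no common zero except $x=0$.
We set $e=1$ and $T(x,z)=\sum_jz_jP_j(x)$.
\end{enumerate}
In both cases $T$ is the part of $f$ of bidegree $(d,e)$ in $(x,z)$, and every monomial
$x^\alpha z^\beta$ of $f$ satisfies
\begin{equation}\label{support}
\theta|\alpha|+|\beta|\ge 1/v=d\theta+e .
\end{equation}

\begin{lem}\label{types}
\begin{enumerate}
\item[(a)] We have $m=d+e$, $d\ge2$ and $S(f)=\{0\}\times\R^b$. The least order of
$\ini f$ at a point of $S(f)$ is $d$.
\item[(b)] For almost every $z\in\R^b$ the linear map
$x\mapsto(\partial_x^\gamma T(x,z))_{|\gamma|=d-1}$ is injective.
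\item[(c)] For almost every $z\in\R^b$ the system $F(x,z)=0$, $\nabla_xF(x,z)=0$ has no
solution $x\in\R^a$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{support}, in case (I) we have $m=d$ and $\ini f=P$, and the assertions are
clear. In case (II) we have $m=d+1$ and $\ini f=T(x,z)+K(x)$, with $K$ a form of degree
$d+1$, possibly zero. The $z$-derivatives of $\ini f$ are the $P_j$, so
$S(f)\subset\{x=0\}$. At $(0,z)$ the order is at least $d=m-1\ge2$, with equality when
$T(\cdot,z)\not\equiv0$.

(b) We claim that for almost every $z$ the form $T(\cdot,z)$ has no critical point
$x\ne0$. In case (I) there is nothing to prove. In case (II), $\nabla_zT\neq0$ for $x\ne0$,
so $\{T=0,\ x\ne0\}$ is a smooth hypersurface. By Euler's identity a critical point
$x\ne0$ of $T(\cdot,z)$ lies on it, and is a critical point of its projection to $\R^b$.
The claim follows from Sard's theorem. If all derivatives of order $d-1\ge1$ of the form
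$T(\cdot,z)$ vanish at $x$, then Euler's identity shows that $x$ is a critical point.
This proves (b).

(c) Apply Sard's theorem to the projection of the manifold $F^{-1}(0)\setminus\{0\}$
to $\R^b$, and discard $z=0$.
\end{proof}

\subsection{Proof of theorem \ref{two}}
Let $\psi$ be a tangent map as in subsection \ref{tangent}. It maps $S(g)$
homeomorphically onto $S(f)$, so $b=b'$. If $b=0$ all weights equal $1/m$. Suppose
$b\ge1$. By \eqref{orders} and lemma \ref{types}(a) we have $d=d'$ and $e=e'$. Since
$1/v=d\theta+e$ and $u=\theta v$, it remains to show that $\theta=\theta'$. By symmetry
it suffices to exclude $\theta'>\theta$. Assume this inequality.

Fix $z\in\R^b$ satisfying both (b) and (c) of lemma \ref{types} for $f$. There is
$z'\in\R^b$ with $\psi(0,z')=(0,z)$. Let $r\to0$ along the sequence that defines $\psi$,
and write
$$
\varphi(0,rz')=(X_r,Y_r),\qquad\text{so that}\quad X_r=o(r),\quad Y_r/r\to z .
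$$
The ball $D((0,rz'),r^{\theta'})$ lies in a box $B'_t$ with
$t\asymp r^{1/v'}=r^{d\theta'+e}$. By \eqref{onbox} and \eqref{equiv}, we have
$|f|\lesssim r^{d\theta'+e}$ on a ball of radius comparable to $r^{\theta'}$ centred at
$(X_r,Y_r)$. Apply \eqref{taylor} with $N=d+1$. As $\theta'>1\ge e$, we get
\begin{equation}\label{deep}
|\partial^\gamma f(X_r,Y_r)|\lesssim r^{(d-|\gamma|)\theta'+e},\qquad|\gamma|\le d .
\end{equation}

We first show that $|X_r|\lesssim r^\theta$. Let $|\gamma|=d-1$. We sort the monomials
$x^\alpha z^\beta$ of $f-T$ by their contribution to $\partial_x^\gamma f(X_r,Y_r)$,
using \eqref{support}.
\begin{itemize}
\item Those with $|\alpha|<d-1$ contribute nothing.
\item Those with $|\alpha|=d-1$ have $|\beta|\ge\theta+e$, and contribute
$O(r^{\theta+e})$.
\item Those with $|\alpha|=d$ have $|\beta|\ge e+1$, and contribute $O(r^{e+1}|X_r|)$.
\item Those with $|\alpha|>d$ contribute $O(|X_r|^2)$. This is $o(r^e)|X_r|$, because
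$X_r=o(r)$ and $e\le1$.
\end{itemize}
Thus
$$
\partial_x^\gamma f(X_r,Y_r)=r^e\,\partial_x^\gamma T(X_r,Y_r/r)
+O(r^{\theta+e})+o(r^e)|X_r| .
$$
By the choice of $z$, for small $r$ we have
$\max_\gamma|\partial_x^\gamma T(X_r,Y_r/r)|\gtrsim|X_r|$. The left hand side is
$O(r^{\theta'+e})$ by \eqref{deep}. Hence $|X_r|\lesssim r^\theta$.

Passing to a subsequence, we may assume that $\xi_r=(X_r/r^\theta,\,Y_r/r)$ tends to a
point $(x,z)$. Put $t=r^{1/v}=r^{d\theta+e}$, so that $\delta_t(\xi_r)=(X_r,Y_r)$.
By \eqref{deep} with $|\gamma|=0$ and $|\gamma|=1$,
$$
|f_t(\xi_r)|\lesssim r^{d(\theta'-\theta)},\qquad
|\nabla_xf_t(\xi_r)|\lesssim r^{(d-1)(\theta'-\theta)} .
$$
Both bounds tend to zero, as $d\ge2$. By \eqref{limit}, $F(x,z)=0$ and
$\nabla_xF(x,z)=0$. This contradicts the choice of $z$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three variables and large multiplicities}\label{3V}

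\begin{thm}\label{three}
Let $f,g:(\R^n,0)\to(\R,0)$ be bi-Lipschitz contact equivalent semi-weighted
homogeneous germs. If $n\le3$, or if the multiplicity of $f$ is at least $n$, then $f$
and $g$ have the same weights.
\end{thm}

\begin{proof}
Let $m$ be the common multiplicity. If $n\le2$, or if $n=3$ and $m=2$, then by lemma
\ref{split} at most two weights of $f$ are less than $\frac12$. So $\sigma<1$ and
theorem \ref{small} applies.

There remains the case $m\ge n\ge3$, in which $q=0$. By \eqref{bound},
$$
\sigma=w_1+\dots+w_n\le\frac{n-1}{m-1}\,(1-w_n)+w_n\le1,
$$
and $\sigma=1$ is possible only if $w_1=\dots=w_{n-1}$. The same holds for $g$. If
$\sigma<1$ or $\sigma'<1$ we use theorem \ref{small}. Otherwise each of $w$, $w'$ takes
at most two values, and we use theorem \ref{two}.
\end{proof}

\begin{rem}
The case $\sigma=1$ contains infinitely many systems of weights already for $n=3$. The
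germs $z(x^2+y^2)\pm z^k$, $k\ge3$, have an isolated real critical point and weights
$\bigl(\frac{k-1}{2k},\frac{k-1}{2k},\frac1k\bigr)$.
\end{rem}

In the cases treated here, the real metric type therefore carries information about
the complexification.

\begin{cor}
Let $f,g$ be real weighted homogeneous polynomials whose complexifications have isolated
singularities. If they satisfy the hypotheses of one of theorems \ref{small}, \ref{two},
\ref{three}, then their complexifications have the same Milnor number and the same
characteristic polynomial of monodromy.
\end{cor}

\begin{proof}
By Milnor and Orlik \cite{MO} both invariants depend only on the weights.
\end{proof}

\begin{example}\label{pair}
Let
$$
f=x^4y+y^9+z^{15},\qquad g=x^4y+y^{15}+z^{10}.
$$
Both are strictly increasing in $y$, hence topologically equivalent to a coordinate
function. They have the same initial form $x^4y$, so the same multiplicity and corank.
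From
$$
|\nabla f|\asymp|x^3y|+x^4+y^8+z^{14},\qquad
|\nabla g|\asymp|x^3y|+x^4+y^{14}+|z|^{9}
$$
we see that both gradients have {\L}ojasiewicz exponent $14$. The systems of weights are
$\bigl(\frac29,\frac19,\frac1{15}\bigr)$ and
$\bigl(\frac7{30},\frac1{10},\frac1{15}\bigr)$. Each has sum $\frac25$, so the log
canonical thresholds agree as well. By theorem \ref{three}, $f$ and $g$ are not
bi-Lipschitz contact equivalent.
\end{example}

\end{document}
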